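\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dg}{\mathrm{D}}

\title[Translations of generalized Haagerup categories]{Translations and graded extensions of generalized Haagerup categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L37; Secondary 18M20}
\keywords{fusion categories, graded extensions, subfactors, tube algebras}

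\begin{document}

\begin{abstract}
We prove that in every unitary generalized Haagerup category, with group $G$, each translation of the non-invertible simple objects comes from a tensor autoequivalence. Consequently the polynomial equations of Grossman, Izumi and Snyder for $\Z_2$-graded extensions are always solvable, and we give all of their solutions. We construct an extension by the whole translation group $G/2G$, and classify the extensions associated to any homomorphism from a finite group to $G/2G$. This settles two conjectures of Grossman, Izumi and Snyder, one on cyclic groups and one on generalized Asaeda-Haagerup categories.
\end{abstract}

\maketitle

\section{Introduction}

A generalized Haagerup category for a finite Abelian group $G$ is a unitary fusion category with simple objects $\alpha_g$ and $\alpha_g\rho$ ($g\in G$) and fusion rules
$$[\alpha_g][\alpha_h]=[\alpha_{g+h}],\qquad [\alpha_g\rho]=[\rho\alpha_{-g}],\qquad [\rho^2]=[\id]+\sum_{g\in G}[\alpha_g\rho],$$
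for which two cohomological invariants vanish. Izumi classified these categories by structure constants $(\epsilon,\eta,A)$ subject to polynomial equations \cite{Izu18}. The Haagerup subfactor comes from $G=\Z_3$, and the Asaeda-Haagerup subfactor is obtained from an example with $G=\Z_4\times\Z_2$ \cite{GIS18}.

The fusion rules are preserved by the translations $\rho\mapsto\alpha_p\rho$. For $p\in 2G$ these come from inner automorphisms. For other $p$ it is not evident that they come from automorphisms at all, since Izumi's equations have separate unknowns for each coset of $2G$.

Grossman, Izumi and Snyder \cite{GIS22} showed that the $\Z_2$-graded extensions associated to a translation are classified by solutions of a second system of equations, whose coefficients involve $A$. They solved this system case by case, with computer assistance, for the known examples with $G=\Z_2,\Z_4,\dots,\Z_{10}$, $\Z_2\times\Z_2$ and $\Z_4\times\Z_2$. Our main result solves it in general. Write $G_2=\{z\in G: 2z=0\}$.

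\begin{theorem}\label{main1}
Let $\cC$ be any generalized Haagerup category for a group $G$ of even order. Then $|G_2|$ is $2$ or $4$, and every element of $G/2G$ is realized by an automorphism of $\cC$ which is trivial on the subcategory of invertible objects. The equations of \cite{GIS22} have solutions for all $p\in G\setminus 2G$ and $z\in G_2$, and the solutions depend only on $\epsilon$. Each nonzero element of $G/2G$ gives exactly four $\Z_2$-extensions if $|G_2|=2$, and exactly five if $|G_2|=4$.
\end{theorem}

The precise statements are Theorems \ref{structure}, \ref{invariance} and \ref{data}. We assume neither the existence of a Q-system nor the non-vanishing of any structure constant.

Next we replace $\Z_2$ by an arbitrary finite group. We will see that $(z,g)\mapsto\epsilon_z(g)$ is always a bicharacter on $G_2\times G$. Put $\langle z,z'\rangle=\epsilon_z(z')\epsilon_{z'}(z)$ for $z,z'\in G_2$, and write $\epsilon(\,\cdot\cup\cdot\,)$ and $\langle\,\cdot\cup\cdot\,\rangle$ for the cup products defined by these two pairings on $G_2$.

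\begin{theorem}\label{main2}
Let $\cC$ be a generalized Haagerup category for $G$, let $\Gamma$ be a finite group, and let $c:\Gamma\to G/2G\subseteq\mathrm{Out}(\cC)$ be a homomorphism. The equivalence classes of $\Gamma$-extensions of $\cC$ associated to $c$ correspond bijectively to the pairs $(w,\omega)$ with
$$w\in H^2(\Gamma,G_2),\qquad \epsilon(w\cup w)=0\ \text{ in } H^4(\Gamma,\T),$$
$$\omega\in H^3(\Gamma,\T)\big/\langle w\cup H^1(\Gamma,G_2)\rangle .$$
All of them are unitary. In particular, $\cC$ has an extension by the whole group $G/2G$.
\end{theorem}

A generalized Asaeda-Haagerup category is the de-equivariantization by $\alpha_{(0,1)}$ of a generalized Haagerup category for $\Z_{4m}\times\Z_2$ with $\epsilon_{(0,1)}=1$. The following two statements are conjectured in \cite[Section 4.1 and Conjecture 4.1]{GIS22}, where they are proved for the $\Z_4$ example and for the Asaeda-Haagerup category respectively.

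\begin{theorem}\label{main3}
\begin{enumerate}
\item If $G$ is cyclic of even order, then the four extensions in Theorem \ref{main1} are pairwise inequivalent as tensor categories.
\item Every generalized Asaeda-Haagerup category has a $\Z_2\times\Z_2$-graded extension by mutually inequivalent bimodule categories. There are exactly eight extensions associated to its group of translations.
\end{enumerate}
\end{theorem}

The bound $|G_2|\le4$ was proved by Grossman and Izumi \cite{GI} when $\id\oplus\alpha_g\rho$ admits a Q-system for every $g$, and we follow them in using the tube algebra for it. For odd $G$, Izumi related generalized Haagerup categories to near-group categories for $G\times\hat G$ (see \cite[Section 12]{Izu17} and \cite[Section 6]{GSY}). That relation is the model for our Fourier transform, and we extend it to even groups in Corollary \ref{neargroup}.

Infinite families of Haagerup-Izumi categories of odd order, and of near-group categories, have recently been constructed without the requirement of unitarity \cite{GSY,Hua,RW}. We do not address the existence of generalized Haagerup categories themselves, nor extensions by elements of the Brauer-Picard group other than translations.

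Here is an outline of the paper.

Section 2 collects background on generalized Haagerup categories, tube algebras and extensions.

Section 3 derives constraints on $G$, $\epsilon$ and $\eta$ from the Drinfeld center.

Section 4 proves that $A$ is translation invariant. This is the main step, and it rests on a counting argument and on the irrationality of the dimension of $\rho$.

Section 5 constructs and classifies the extensions, and Section 6 treats examples.

\section{Background}

Throughout, $G$ has even order $n$ (for odd $n$, Theorem \ref{main2} is immediate from Section \ref{extth}). We put
$$L=G/2G,\qquad \ell=|L|=|G_2|,\qquad \rho_g=\alpha_g\rho,$$
and write $\bar g$ for the class of $g$ in $L$. We regard $\hat L$ as a subgroup of $\hat G$. The dimension $d$ of $\rho$ is irrational, and $d^{-2}=1-nd^{-1}$. The symbols $\one$ and $J$ denote a vector and a square matrix with all entries $1$.

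\subsection{Generalized Haagerup categories}
By \cite{Izu18} (see also \cite[Section 2.4]{GIS22}), $\cC$ can be realized in \emph{standard form} by endomorphisms of a type III factor $M$. This means that $\alpha$ is an outer action, $\alpha_g\rho=\rho\alpha_{-g}$, and there are Cuntz isometries $s\in(\id,\rho^2)$ and $t_g\in(\rho_g,\rho^2)$ with
\begin{equation}\label{std1}
\alpha_h(s)=s,\qquad \alpha_h(t_g)=\epsilon_h(g)t_{g+2h},\qquad \rho(s)=\frac1d s+\frac1{\sqrt d}\sum_g t_g^2,
\end{equation}
\begin{equation}\label{std2}
\rho_g(t_g)=\eta_gt_gss^*+\frac{\overline{\eta_g}}{\sqrt d}st_g^*+\sum_{h,k}A_g(h,k)t_{g+h}t_{g+h+k}t_{g+k}^* .
\end{equation}
Here $\epsilon_h(g)=\pm1$, $\eta_g^3=1$, $\eta_{g+2h}=\eta_g$, and
\begin{gather}
\epsilon_{h+k}(g)=\epsilon_h(g)\epsilon_k(g+2h),\qquad \epsilon_h(0)=1,\tag{E1}\\
\sum_hA_g(h,0)=-\overline{\eta_g}\,d^{-1},\tag{E2}\\
\sum_hA_g(h-g,k)\overline{A_{g'}(h-g',k)}=\delta_{g,g'}-\overline{\eta_g}\eta_{g'}d^{-1}\delta_{k,0},\tag{E3}\\
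A_{g+2j}(h,k)=\epsilon_j(g)\epsilon_j(g+h)\epsilon_j(g+k)\epsilon_j(g+h+k)A_g(h,k),\tag{E4}\\
A_g(h,k)=\overline{A_g(k,h)},\tag{E5}\\
A_g(h,k)=A_g(-k,h-k)\eta_g\epsilon_{-k}(g+h)\epsilon_{-k}(g+k)\epsilon_{-k}(g+h+k),\tag{E6}
\end{gather}
\begin{equation}\tag{E7}
\begin{split}
A_g(h,k)&=A_{g+h}(h,k)\eta_g\eta_{g+k}\overline{\eta_{g+h}\eta_{g+h+k}}\,\epsilon_h(g)\epsilon_h(g+k)\\
&=A_{g+k}(h,k)\overline{\eta_g\eta_{g+h}}\eta_{g+k}\eta_{g+h+k}\,\epsilon_k(g)\epsilon_k(g+h),
\end{split}
\end{equation}
\begin{equation}\tag{E8}
\begin{split}
\sum_l&A_g(x+y,l)A_{g-i+x}(-x,l+i)A_{g-j+x+y}(-y,l+j)\\
={}&A_g(i+x,j+x+y)A_{g-i}(j+y,i+x+y)\\
&\times\eta_g\eta_{g+j+x}\eta_{g+i+j+y}\overline{\eta_{g+i}\eta_{g+x+y}\eta_{g+j+x+y}}\\
&\times\epsilon_i(g-i+x)\epsilon_{i+x}(g-i+j+y)\epsilon_j(g-j+x+y)\epsilon_{j+y}(g-j+x)\\
&-d^{-1}\delta_{x,0}\delta_{y,0}\,\eta_g\eta_{g+i}\eta_{g+j}.
\end{split}
\end{equation}
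The nonzero spaces of trivalent vertices are one-dimensional, and are spanned by
\begin{equation}\label{vertices}
\begin{gathered}
1\in(\alpha_{g+h},\alpha_g\alpha_h),\qquad 1\in(\rho_{g-h},\rho_g\alpha_h),\qquad 1\in(\rho_{g+h},\alpha_g\rho_h),\\
s\in(\alpha_{g-h},\rho_g\rho_h),\qquad t_j\in(\rho_{j-g+h},\rho_g\rho_h).
\end{gathered}
\end{equation}
The fusion rules admit no nontrivial grading. Hence there is at most one tensor natural isomorphism between two autoequivalences of $\cC$, and an invertible object has at most one half-braiding.

By \cite[Theorem 5.9]{Izu18}, $\mathrm{Out}(\cC)$ embeds in $(H^2(G,\T)\times L)\rtimes\mathrm{Aut}(G)$. The classes which are trivial on the subcategory of invertible objects are those lying in $L$.

\subsection{The tube algebra}
We use the following facts from \cite{Izu00}; see also \cite[Section 2.3]{GI}. For simple objects $\sigma,\tau$ let $\cA_{\sigma,\tau}=\bigoplus_\zeta(\sigma\zeta,\zeta\tau)$, where $\zeta$ runs over the simple objects. In the tube algebra $\bigoplus\cA_{\sigma,\tau}$, the product of $x\in(\sigma\zeta,\zeta\tau)$ and $y\in(\tau\zeta',\zeta'\tau')$ has $\zeta''$-component $\sum_TT^*\zeta(y)x\sigma(T)$, where $T$ runs over an orthonormal basis of $(\zeta'',\zeta\zeta')$. In particular $\cA_{\id,\id}$ is the fusion algebra.

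The simple summands of the tube algebra correspond to the simple objects $Z$ of the center $\cZ(\cC)$. Let $m_Z(\sigma)$ be the multiplicity of $\sigma$ in $Z$. The part of $\cA_{\sigma,\tau}$ belonging to $Z$ is the space of $m_Z(\sigma)\times m_Z(\tau)$ matrices. The element $\mathbf t=d\,ss^*\in(\rho_g\rho_g,\rho_g\rho_g)$ of $\cA_{\rho_g,\rho_g}$ acts on the part belonging to $Z$ by the twist $\vartheta_Z$. The Frobenius-Schur indicators are given by \cite[Theorem 4.1]{NS}:
\begin{equation}\label{FS}
\nu_k(\sigma)=\frac1{\dim\cC}\sum_Z m_Z(\sigma)\dim(Z)\vartheta_Z^k .
\end{equation}

\subsection{Extension theory}\label{extth}
As in \cite{GIS22}, an equivalence of $\Gamma$-extensions of a fusion category $\cC$ must preserve degrees and restrict to the identity on $\cC$. Let $K$ be the group of invertible objects of $\cZ(\cC)$, and let $c$ be a homomorphism from $\Gamma$ to the Brauer-Picard group for which some extension exists.

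By \cite{ENO}, the tensor products on the corresponding family of bimodule categories form a torsor over $H^2(\Gamma,K)$. Each has an obstruction in $H^4(\Gamma,\T)$, and if this vanishes then its associators form a torsor over $H^3(\Gamma,\T)$. Tensoring each component with the value of a $1$-cocycle $\kappa:\Gamma\to K$ changes the associator by a class $p^1(\kappa)$. The equivalence classes of extensions with the given tensor product form a torsor over the cokernel of $p^1:H^1(\Gamma,K)\to H^3(\Gamma,\T)$ \cite[Corollary 8.7]{DN}.

\section{Constraints on the structure constants}

Put $\gamma_g(h)=\eta_gA_g(h,0)$. By (E4)--(E7), this number is real, depends on $g$ only through $\bar g$, and equals $\gamma_{g+h}(h)$. Hence
$$Y(c,c')=\sum_{h\in c+c'}\gamma_c(h),\qquad c,c'\in L,$$
is a real symmetric matrix. By (E2) and (E3), $Y\one=-d^{-1}\one$ and $Y^2=1$ on $\one^\perp$. Also $A_g(h,h)=\epsilon_h(g)\gamma_g(-h)$ by (E6), so \eqref{std2} gives
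\begin{equation}\label{diag}
t_{g+h}^*\rho_g(t_g)t_{g+h}=\gamma_g(-h)\alpha_h(t_g).
\end{equation}

\begin{lemma}\label{objects}
Let $1\ne\psi\in\hat L$. Then $Y\psi$ takes values in $\{\pm1\}$. Let $Z_{\psi,\pm}\in\cZ(\cC)$ correspond to the character $[\alpha_h]\mapsto\psi(h)$, $[\rho]\mapsto\pm1$ of $\cA_{\id,\id}$. Its underlying object is the sum of $\id$ and those $\rho_g$ with $(Y\psi)(\bar g)=\pm1$.
\end{lemma}
\begin{proof}
The module $\cA_{\id,\rho_g}$ has the basis $e_h=\alpha_h(t_g)\in(\rho_{g+h},\rho_{g+h}\rho_g)$, and $[\alpha_k]e_h=e_{h+k}$. By \eqref{diag}, $[\rho_g]e_0=\sum_h\gamma_g(-h)e_h$. Thus the $\psi$-eigenspace of $G$ is one-dimensional, and $[\rho]=[\alpha_{-g}][\rho_g]$ acts on it by $\sum_h\gamma_g(h)\psi(g+h)=(Y\psi)(\bar g)$. The fusion rules show that $[\rho]^2$ acts on it by $1$. Finally, $\cA_{\id,\alpha_g}=0$ for $g\neq0$.
\end{proof}

For $c_1,c_2,c_3\in L$ and $g\in c_1$, put
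$$W(c_1,c_2,c_3)=\sum_{h\in c_1+c_2}\ \sum_{k\in c_1+c_3}|A_g(h,k)|^2 .$$

\begin{lemma}\label{Wlemma}
We have
\begin{equation}\label{W}
W(c_1,c_2,c_3)=\frac{n^2}{\ell^2d}+\sum_{m\in L}Y(c_1,m)Y(c_2,m)Y(c_3,m).
\end{equation}
This number is irrational if $c_1,c_2,c_3$ are distinct. For $z\in G_2$, the function $\epsilon_z$ is a character of $L$.
\end{lemma}
\begin{proof}
Setting $x=y=0$ in (E8) and using (E5) and (E7) gives
$$|A_g(i,j)|^2=d^{-1}+\sum_l\gamma_g(l)\gamma_{g-i}(l+i)\gamma_{g-j}(l+j),$$
and \eqref{W} follows by summation.

Write $Y=Y_0-(\ell d)^{-1}J$. Then $Y_0\one=0$, $Y_0^2=1-J/\ell$, and $Y_0$ is rational by Lemma \ref{objects}. For distinct $c_i$, it follows that \eqref{W} is congruent modulo $\mathbb Q$ to $\ell^{-2}(n^2d^{-1}+3d^{-1}-d^{-3})$. Since $d^{-3}=(n^2+1)d^{-1}-n$, this is congruent to $2\ell^{-2}d^{-1}$, which is irrational.

By (E1), $\epsilon_z$ is a function on $L$. If $c,c'$ are distinct and nonzero, then $A_0(h,k)\neq0$ for some $h\in c$ and $k\in c'$. Now (E4) with $j=z$ gives $\epsilon_z(c+c')=\epsilon_z(c)\epsilon_z(c')$.
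\end{proof}

It follows from \eqref{vertices} that, for $z\in G_2$, the scalars $e_z(\alpha_g)=e_z(\rho_g)=\epsilon_z(g)$ define a half-braiding on $\alpha_z$. No other $\alpha_g$ commutes with $\rho$, so the group of invertible objects of $\cZ(\cC)$ is $G_2$.

\begin{lemma}\label{trace}
We have $\sum_Z\vartheta_Z\,m_Z(\rho_g)m_Z(\rho_{g'})=\ell\, Y(\bar g,\bar g')$.
\end{lemma}
\begin{proof}
The left side is the trace of left multiplication by $\mathbf t$ on $\cA_{\rho_g,\rho_{g'}}$. Only the summands $(\rho_g\rho_h,\rho_h\rho_{g'})$ contribute, and the diagonal block on such a summand is
$$x\mapsto d\,t_g^*\rho_g(x)ss^*\rho_g(t_g)=\sqrt d\,\overline{\eta_g}\,\bigl(t_g^*\rho_g(x)s\bigr)t_g^* .$$
Its image lies in $\mathbb Ct_jt_g^*$, where $j=2h-g'$. It sends $t_jt_g^*$ to $t_g^*\rho_g(t_j)t_gt_g^*$, and by \eqref{diag},
$$t_g^*\rho_g(t_j)t_g=\alpha_{g-j}\bigl(t_{2j-g}^*\rho_j(t_j)t_{2j-g}\bigr)=\gamma_j(g-j)t_j .$$
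As $h$ runs over $G$, the element $j$ runs $\ell$ times over $\bar g'$.
\end{proof}

Let $X_r$ be translation by $r\in L$ on $\mathbb C^L$. We call a matrix \emph{invariant} if it commutes with every $X_r$, that is, if it is a linear combination of the $X_r$.

\begin{theorem}\label{structure}
We have $\ell\le4$, the function $\eta$ is constant, and $Y\psi=\pm\psi$ for all $1\neq\psi\in\hat L$. In particular $Y$ is invariant. If $\ell=4$, then $\langle\cdot,\cdot\rangle$ is nondegenerate and the Sylow $2$-subgroup of $G$ has the form $\Z_{2^k}\times\Z_2$.
\end{theorem}
\begin{proof}
The fusion rules give $\dim\cA_{\rho_g,\rho_{g'}}=n^2+2\ell\delta_{\bar g,\bar g'}$. So $m_Z(\rho_g)$ depends only on $\bar g$, and for $\bar g\ne\bar g'$ we have
\begin{equation}\label{count}
\sum_Z\bigl(m_Z(\rho_g)-m_Z(\rho_{g'})\bigr)^2=4\ell .
\end{equation}
Call the objects $\alpha_z\otimes Z_{\psi,\pm}$ ($z\in G_2$, $\psi\ne1$) \emph{special}. They are distinct and have dimension $1+nd/2$. Their twists, computed on the summand $\alpha_z$, are $\epsilon_z(z)\psi(z)$.

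The vectors $\one$ and $Y\psi$ ($\psi\neq1$) are the columns of a Hadamard matrix, so any two points of $L$ are separated by exactly $\ell/2$ of them. The special objects therefore contribute $\ell^2$ to \eqref{count}, and $\ell\le4$.

Consider the real measure $\sum_Z(m_Z(\rho_g)-m_Z(\rho_{g'}))\dim(Z)\,\delta_{\vartheta_Z}$ on $\T$. The special objects cancel in pairs, so it has at most $4\ell-\ell^2\le4$ atoms. Its total mass is zero, since $\sum_Zm_Z(\rho_g)\dim(Z)=d\dim\cC$. The rotation $x\mapsto d\,s^*\rho_g(x)s$ fixes $s\in(\id,\rho_g^2)$ and multiplies $t_gs\in(\id,\rho_g^3)$ by $\overline{\eta_g}$. Thus $\nu_1(\rho_g)=0$, $\nu_2(\rho_g)=1$, and $\nu_3(\rho_g)$ determines $\eta_g$. By \eqref{FS}, the moments of our measure of orders $-2,\dots,2$ vanish. By the Vandermonde determinant the measure is zero, and its third moment gives $\eta_g=\eta_{g'}$.

Since $\ell\le4$, every $\{\pm1\}$-valued function on $L$ with sum zero is a character up to sign. So $Y\psi=\pm\psi^*$ for an involution $\psi\mapsto\psi^*$ of $\hat L\setminus\{1\}$. This finishes the case $\ell=2$.

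If $\ell=4$, then the special objects exhaust \eqref{count}, so $m_Z(\rho_g)$ is independent of $g$ for all other $Z$. Multiplying the identity of Lemma \ref{trace} by $\psi(g)\psi(g')$ and summing over $L\times L$ gives
$$2\sum_{z\in G_2}\epsilon_z(z)\psi^*(z)=\psi^TY\psi .$$
The right side is $\pm4$ if $\psi^*=\psi$, and $0$ otherwise. The left side is $\pm4$ exactly when $\prod_z\epsilon_z(z)=-1$, a condition which does not involve $\psi$. An involution of three points has a fixed point. So the condition holds, and $\psi^*=\psi$ for all $\psi$.

Finally, $\prod_z\epsilon_z(z)=\langle z_1,z_2\rangle$ for a basis $z_1,z_2$ of $G_2$, so the form is nondegenerate. Since each $\epsilon_z$ is trivial on $2G$, some element of $G_2$ lies outside $2G$, and it generates a direct summand.
\end{proof}

From now on $\eta$ is a constant, and it drops out of (E3), (E7) and (E8).

\section{Translation invariance}

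\subsection{The candidate symmetries}
Let $\tilde N$ be the set of pairs $(k,a)$, where $k\in G$ and $a:G\to\T$, such that $a(0)=1$, $a^2\in\hat G$, and
\begin{equation}\tag{N1}
a(g+2j)=a(g)a(j)^2\epsilon_j(g)\epsilon_j(g+k),\qquad g,j\in G .
\end{equation}
It is a group under
$$(k,a)(k',a')=\bigl(k+k',\ g\mapsto a(g)a'(g+k)/a'(k)\bigr).$$
We identify $\zeta\in\hat G$ with $(0,\zeta)$. By (E1), $\iota(j)=(2j,\epsilon_j)$ defines a homomorphism $G\to\tilde N$. The subgroup $N_0=\hat G\,\iota(G)$ is central by (N1). It is an extension of $2G$ by $\hat G$, since $\iota(G_2)\subseteq\hat G$ by Lemma \ref{Wlemma}.

For $0\ne t\in L$, let $N_t$ be the set of $(k,a)\in\tilde N$ with $k\in t$ and
\begin{equation}\tag{N2}
a(g+k)=a(g)a(k)\epsilon_k(g),\qquad g\in G.
\end{equation}
Equivalently, $(k,a)^2=\iota(k)a^2$. Put $N=\bigcup_{t\in L}N_t$. This set depends only on $\epsilon$.

\begin{lemma}\label{Nlemma}
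Each $N_t$ is a coset of $N_0$, and any two elements of $N$ commute.
\end{lemma}
\begin{proof}
Given $k$, extend the character $z\mapsto\epsilon_z(k)$ of $G_2$ to $\chi\in\hat G$. The function $\chi(j)\epsilon_j(g)\epsilon_j(g+k)$ is a cocycle for the action $g\mapsto g+2j$, and it is trivial for $j\in G_2$. So we may choose square roots $a(g)$ of $\chi(g)$ on representatives of $L$, with $a(0)=1$, and extend by this cocycle to get $(k,a)\in\tilde N$. The other elements over $k$ are obtained by multiplying $a$ by a character of $G$ and by a function $f:L\to\{\pm1\}$ with $f(0)=1$.

Let $k\notin2G$ and put $\tau(g)=a(g+k)\epsilon_k(g)/a(g)$. Then (N2) says that $\tau$ is constant. By (N1) and (E1) we have
$$\tau(g+2j)=\tau(g),\qquad \tau(g)\tau(g+k)=a(k)^2=\tau(g)^2 .$$
So $\tau$ is a function on $L/\{0,\bar k\}$ with constant square. If $\ell=2$, then $\tau$ is constant and every $f$ is a character. If $\ell=4$, then multiplication by $f$ changes the sign of the ratio of the two values of $\tau$ exactly when $f$ is not a character. In both cases the solutions of (N2) over $k$ form a coset of $\hat G$. The condition $(k,a)^2=\iota(k)a^2$ is preserved by multiplication by $\iota(j)$, so $N_t$ is a coset of $N_0$.

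It remains to consider $(k,a),(k',a')\in N$ where $\ell=4$ and $\bar k,\bar k'$ generate $L$. The function $a(g)a'(g+k)/(a'(g)a(g+k'))$ is $2G$-periodic. Replacing $g$ by $g+k$ multiplies it by
$$\frac{a(g+k)a(g+k')}{a(g)a(g+k+k')}\cdot\frac{a'(g+2k)a'(g)}{a'(g+k)^2}.$$
Both factors equal $\epsilon_k(g)\epsilon_k(g+k')$, by (N2) and (N1) respectively. So the function has period $k$, and likewise period $k'$. It is therefore constant, which means that the two elements commute.
\end{proof}

The group $\tilde N$ acts on arrays: for $\pi=(p,b)$ put
$$(\pi A)_g(h,k)=\frac{b(g+h)b(g+k)}{b(g)b(g+h+k)}A_{g+p}(h,k).$$
The fraction is a sign, since $b^2$ is a character. The rest of this section proves the following.

\begin{theorem}\label{invariance}
The stabilizer of $A$ in $\tilde N$ is $N$. In particular $N$ is an Abelian group, and is an extension of $G$ by $\hat G$.
\end{theorem}

It suffices to show that $N$ fixes $A$. Indeed, if $\ell=2$ then $N=\tilde N$. If $\ell=4$ then $N$ is half of $\tilde N$, and the stabilizer is a proper subgroup: a sign function which is not a character negates the entries with $\bar h,\bar k$ independent, and these are not all zero by Lemma \ref{Wlemma}.

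\begin{lemma}\label{partial}
Let $\pi=(p,b)\in N$. Then $(\epsilon,\eta,\pi A)$ satisfies \textup{(E1)--(E8)}. Moreover $(\pi A)_g(h,k)=A_g(h,k)$ whenever $\bar p\in\{0,\bar h,\bar k,\bar h+\bar k\}$.
\end{lemma}
\begin{proof}
Equations (E2), (E3) and (E5) are immediate. For the others, compare the equation for $\pi A$ at $g$ with the equation for $A$ at $g+p$, using
$$\epsilon_j(g+p)=\epsilon_j(g)\frac{b(g+2j)}{b(g)b(j)^2}.$$
The discrepancy is a monomial $\prod b(u)^{e_u}$, where the $u$ are linear forms in the variables and $\sum e_uu$ is the zero form. Listing the arguments shows that every $e_u$ is even. Since $b^2$ is a character, the monomial is $1$. The last term of (E8) causes no difficulty, because the signs on the left side are $1$ when $x=y=0$.

By (E4), $N_0$ fixes $A$. So if $\bar p=\bar k\neq0$, we may assume $p=k$. Then the sign in the definition of $\pi A$ is $\epsilon_k(g)\epsilon_k(g+h)$ by (N2), and the claim is (E7). The cases $\bar p=\bar h$ and $\bar p=\bar h+\bar k$ reduce to this one by (E5) and (E6), which hold for both $A$ and $\pi A$.
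\end{proof}

\subsection{A Fourier transform}
Define $G\times G$ matrices by $U_k(g,m)=A_g(m-g,k)$. Then (E3) says that $U_kU_k^*=1-d^{-1}\delta_{k,0}J$, and (E4)--(E6) give
\begin{equation}\label{reflect}
U_{-k}(g+2k,m+k)=\eta\,\epsilon_k(g)\overline{U_k(g,m)} .
\end{equation}
For $\lambda=(k,a)\in N$, the number $A_g(h,k)a(g+h)/a(g)$ depends on $g$ only through $\bar g$, by (E4) and (N1). We may therefore define an $L\times L$ matrix and a function on $L$ by
$$\Phi_\lambda(c,c')=\sum_{h\in c+c'}A_g(h,k)\frac{a(g+h)}{a(g)}\quad(g\in c),\qquad \phi_\lambda=\Phi_\lambda\one .$$
For $f\in\mathbb C^L$ we then have
\begin{equation}\label{UPhi}
U_k(af)=a\,\Phi_\lambda f,\qquad U_k^T(\bar af)=\bar a\,\Phi_\lambda^Tf .
\end{equation}

If $\pi=(p,b)\in N$, then $a(g)b(g+k)/b(g)$ is proportional to $a(g+p)$, because $\pi$ and $\lambda$ commute. Hence replacing $A$ by $\pi A$ replaces $\Phi_\lambda$ by $X_{\bar p}\Phi_\lambda X_{\bar p}$. For fixed $k$, the $n$ functions $a$ form an orthogonal basis of $\mathbb C^G$. So \emph{Theorem \ref{invariance} is equivalent to the invariance of all the $\Phi_\lambda$}.

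We write $\Dg(f)$ for the diagonal matrix of $f\in\mathbb C^L$, and $\hat f(\theta)$ for the coefficient of $\theta\in\hat L$ in $f$. The norm on $\mathbb C^L$ is normalized by $\|\one\|=1$.

\begin{lemma}\label{basic}
Let $t\in L$, $\lambda\in N_t$ and $\theta\in\hat L$.
\begin{enumerate}
\item $\Phi_\lambda$ is symmetric and commutes with $X_t$. It is unitary if $\lambda\notin\hat L$.
\item $\Phi_{\lambda\theta}=\Dg(\theta)\Phi_\lambda\Dg(\theta)$ and $\hat\phi_{\lambda\theta}(\theta)=\hat\phi_\lambda(\theta)$.
\item $\Phi_\theta$ is invariant. We have $\phi_1=-\bar\eta d^{-1}\one$, and $\phi_\theta=\pm\bar\eta\one$ for $\theta\ne1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{partial}, $\Phi_\lambda(c+r,c'+r)=\Phi_\lambda(c,c')$ for $r=c+c'$ and for $r=t$. The distinct subspaces $a\mathbb C^L$ form an orthogonal decomposition of $\mathbb C^G$ which is preserved by $U_k$. So unitarity follows from (E3) and \eqref{UPhi}. The first formula in (2) is clear, and the second follows from it by symmetry. Part (3) follows from $\Phi_1=\bar\eta Y$ and Theorem \ref{structure}.
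\end{proof}

We now rewrite the cubic equation. Put
$$\cT_{k,k'}(g_1,g_2,g_3)=\sum_{m\in G}U_k(g_1,m)U_{k'}(g_2,m+k)\overline{U_{k+k'}(g_3,m)},$$
and make the bijective change of variables
$$k=x+y,\quad k'=-y,\quad g_1=g,\quad g_2=g-j+x+y,\quad g_3=g-i-x .$$
By \eqref{reflect}, the complex conjugate of (E8) becomes
\begin{equation}\label{pent}
\cT_{k,k'}(g_1,g_2,g_3)=\varepsilon\,A_g(j+x+y,i+x)A_{g-i}(i+x+y,j+y)-\bar\eta d^{-1}\delta_{x,0}\delta_{y,0},
\end{equation}
where the phase $\varepsilon$ depends on the variables but not on $A$.

\begin{lemma}\label{star}
Let $\mu\in N_0$, $\lambda\in N$ and $\kappa=\mu\lambda$. The sum
$$T(c_1,c_2,c_3)=\sum_{m\in L}\Phi_\mu(c_1,m)\Phi_\lambda(c_2,m)\overline{\Phi_\kappa(c_3,m)}$$
satisfies $T(c_1,c_2,c_3)=T(c_1+c_2+c_3,c_3,c_2)$. If $\kappa\notin\hat L$, then
\begin{equation}\label{S}
\Phi_\kappa\Phi_\lambda\Dg(\phi_\mu)=\Dg(\phi_\mu)\Phi_\lambda\Phi_\kappa .
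\end{equation}
In particular, $\Phi_\lambda$ commutes with $\Phi_{\lambda\theta}$ for all $\theta\in\hat L$.
\end{lemma}
\begin{proof}
Write $\mu=(k,a)$, $\lambda=(k',a')$ and $\kappa=(k+k',a'')$. By \eqref{UPhi},
$$\sum_{g_i\in c_i}\overline{a(g_1)a'(g_2)}\,a''(g_3)\,\cT_{k,k'}(g_1,g_2,g_3)=\frac n\ell\,\overline{a'(k)}\,T(c_1,c_2,c_3).$$
Let $\pi\in N_{c_2+c_3}$. Since $x+y\in2G$, the two arguments of each factor $A$ in \eqref{pent} add up to $g_2+g_3$ modulo $2G$. By Lemma \ref{partial}, the left side above is unchanged when $A$ is replaced by $\pi A$. On the right side, this replacement shifts each $c_i$ by $c_2+c_3$. This proves the first claim.

Summing over $c_1$ shows that $\Phi_\lambda\Dg(\phi_\mu)\Phi_\kappa^*$ is symmetric, which is \eqref{S}. For the last claim, take $\mu=\theta$ and use Lemma \ref{basic}(3).
\end{proof}

Our counting arguments use the following quantity. For a fixed $1\ne\psi\in\hat L$, put
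$$o(\lambda)=\tfrac14\|\phi_\lambda-\phi_{\lambda\psi}\|^2\in[0,1].$$
By Lemma \ref{basic}(3), $0<o(1)<1$. The mean of $o$ over $\lambda\hat L$ is $\ell^{-1}\sum|\Phi_\lambda(c,c')|^2$, summed over the pairs with $\psi(c+c')=-1$. Also, $W$ is symmetric and translation invariant by \eqref{W} and Theorem \ref{structure}. Parseval's identity and (E3) therefore give
\begin{equation}\label{mean}
\sum_{\lambda\in N_t}o(\lambda)=n\sum_{\psi(r)=-1}W(0,r,t)\quad(t\in L),\qquad \sum_{r\in L}W(0,r,t)=\frac n\ell\quad(t\neq0).
\end{equation}
Note that $|N_t|=n^2/\ell$ and $W(0,t,t)=W(0,0,t)=W(0,t,0)$.

\subsection{The case $\ell=2$}
Write $L=\{0,1\}$. The matrices $\Phi_\lambda$ with $\lambda\in N_1$ are invariant by Lemma \ref{basic}(1). For $\lambda\in N_0$ write
$$\Phi_\lambda=\begin{pmatrix}x_\lambda&y_\lambda\\ y_\lambda&x'_\lambda\end{pmatrix},$$
so that $o(\lambda)=|y_\lambda|^2$. Let $S=\{\lambda\in N_0:y_\lambda\ne0\}$. Since $\Phi_\lambda$ commutes with $\Phi_{\lambda\psi}$, we have $x_\lambda=x'_\lambda$ for $\lambda\in S$. For $\mu,\lambda\in S$, the identity $T(0,0,1)=T(1,1,0)$ reduces to $y_\mu y_\lambda\overline{x'_{\mu\lambda}}=y_\mu y_\lambda\overline{x_{\mu\lambda}}$. So $\Phi_\kappa$ is invariant for all $\kappa\in SS$.

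By \eqref{mean}, $\sum_{\lambda\in N_0}o(\lambda)=|N_0|/2$. Since $o\le1$ and $0<o(1)<1$, the set $S$ contains more than half of the group $N_0$. Hence $SS=N_0$, and Theorem \ref{invariance} holds for $\ell=2$.

\subsection{The case $\ell=4$}
We first show that each $\phi_\lambda$ is constant up to fourth roots of unity.

Fix $0\neq t\in L$, and let $\psi$ be the character with kernel $\{0,t\}$. Decomposing $L$ into the two cosets of $\{0,t\}$, we can write
$$\Phi_\lambda=\begin{pmatrix}P_\lambda&C_\lambda\\ C_\lambda&P'_\lambda\end{pmatrix},\qquad\lambda\in N_t .$$
The blocks are $2\times2$ circulant matrices, so they commute with each other. The matrix $\Phi_\lambda$ is invariant exactly when $P_\lambda=P'_\lambda$.

\begin{lemma}\label{generic}
If $\lambda\in N_t$ and $C_\lambda\ne0$, then $\Phi_\lambda$ is invariant. There is $\lambda_0\in N_t$ with $P_{\lambda_0}C_{\lambda_0}\ne0$.
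\end{lemma}
\begin{proof}
The part of $\Phi_\lambda$ supported on the entries $(c,c+r)$ is $\frac14\sum_\theta\theta(r)\Phi_{\lambda\theta}$, so it commutes with $\Phi_\lambda$. If $C_\lambda\neq0$, then for some $r\notin\{0,t\}$ this part is a nonzero multiple of $X_r$. So $\Phi_\lambda$ is invariant.

If $P_\lambda C_\lambda=0$, then $C_\lambda^*C_\lambda$ is a projection by unitarity, so it has integer trace. If this held for all $\lambda\in N_t$, then $\sum_{\lambda\in N_t}o(\lambda)$ would be rational. This contradicts \eqref{mean} and Lemma \ref{Wlemma}.
\end{proof}

\begin{lemma}\label{pairs}
Let $\lambda,\kappa\in N_t$ with $C_\lambda\ne0$, and let $\mu=\kappa\lambda^{-1}$.
\begin{enumerate}
\item If $\Phi_\kappa$ is invariant, then $\Dg(\phi_\mu)$ commutes with $\Phi_\lambda^2$.
\item Suppose that $C_\kappa=0$ and $P'_\kappa=qP_\kappa$ for a scalar $q$. Let $\varrho$ be the function equal to $1$ on $\{0,t\}$ and to $q$ elsewhere. Then $\phi_\mu/\varrho$ has a period outside $\{0,t\}$, which can be chosen to depend only on the matrices $\Phi_\lambda$ and $\Phi_\kappa$.
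\end{enumerate}
\end{lemma}
\begin{proof}
A matrix $\Dg(f)$ commutes with $\sum_rb_rX_r$ exactly when every $r$ with $b_r\ne0$ is a period of $f$.

(1) Suppose $\hat\phi_\mu(\theta)\ne0$, so that also $\hat\phi_{\mu\theta}(\theta)\neq0$. Applying \eqref{S} to $\mu$ and to $\mu\theta$ shows that $\Dg(\theta)$ commutes with $\Phi_\kappa\Phi_\lambda$ and with $\Phi_{\kappa\theta}\Phi_\lambda$. That is,
$$\Phi_{\kappa\theta}\Phi_{\lambda\theta}=\Phi_\kappa\Phi_\lambda,\qquad \Phi_\kappa\Phi_{\lambda\theta}=\Phi_{\kappa\theta}\Phi_\lambda .$$
These are commuting unitaries, and multiplying the two equations gives $\Phi_{\lambda\theta}^2=\Phi_\lambda^2$. So $\Dg(\theta)$ commutes with $\Phi_\lambda^2$.

(2) Write $\Phi_\kappa=E\,\Dg(\varrho)=\Dg(\varrho)E$ with $E$ invariant. By \eqref{S}, $\Dg(\phi_\mu/\varrho)$ commutes with $E\Phi_\lambda$, whose off-diagonal block $P_\kappa C_\lambda$ is nonzero.
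\end{proof}

\begin{lemma}\label{fourth}
If $\kappa\in N_t$ and $\Phi_\kappa$ is not invariant, then $C_\kappa=0$ and $P'_\kappa=qP_\kappa$ with $q^4=1$.
\end{lemma}
\begin{proof}
We have $C_\kappa=0$ by Lemma \ref{generic}, so $\Phi_{\kappa\psi}=\Phi_\kappa$. The blocks $P=P_\kappa$ and $P'=P'_\kappa$ are distinct unitaries. Replacing $\kappa$ by $\kappa\theta$ with $\theta(t)=-1$ if necessary, we may assume that $(P-P')\one\ne0$.

By \eqref{mean}, the mean of $o(\lambda)+o(\kappa\lambda^{-1})$ over $\lambda\in N_t$ is exactly $1$. Its value at $\lambda=\kappa$ is $o(1)<1$. So some value exceeds $1$, and there is a factorization $\kappa=\mu_1\lambda_1$ with $\lambda_1\in N_t$ and
\begin{equation}\label{witness}
C_{\lambda_1}\one\ne0,\qquad \phi_{\mu_1}\ne\phi_{\mu_1\psi}.
\end{equation}
For any factorization $\kappa=\mu\lambda$ with $C_\lambda\neq0$, let $f,f'$ be the two diagonal blocks of $\Dg(\phi_\mu)$. Then \eqref{S} gives
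\begin{equation}\label{blocks}
PP_\lambda f=fPP_\lambda,\qquad P'P_\lambda f'=f'P'P_\lambda,\qquad PC_\lambda f'=fC_\lambda P' .
\end{equation}
The same relations hold for every other non-invariant element of $N_t$ in place of $\kappa$.

\emph{Step 1: $C_{\lambda_0}$ is invertible.} Suppose not. Then $C_{\lambda_0}$ and $P_{\lambda_0}C_{\lambda_0}$ are circulant of rank one, so all their entries are nonzero. We claim that $\phi_\mu$ has period $t$ for every $\mu\in N_0$.

If $\Phi_{\mu\lambda_0}$ is invariant, then $\phi_\mu$ is constant by Lemma \ref{pairs}(1), since the off-diagonal block of $\Phi_{\lambda_0}^2$ is $2P_{\lambda_0}C_{\lambda_0}$. Otherwise, the last relation in \eqref{blocks} for $\mu\lambda_0$ says that $C_{\lambda_0}f'$ is a nonzero multiple of $fC_{\lambda_0}$. Comparing entries shows that $f$ and $f'$ are scalars. This proves the claim.

Now $\phi_{\mu_1}-\phi_{\mu_1\psi}$ has period $t$ and no $\psi$-component, so it is a nonzero constant. Subtracting the last relations in \eqref{blocks} for $\mu_1$ and $\mu_1\psi$ gives $C_{\lambda_1}(P-P')=0$. This is impossible, since $\one$ is an eigenvector of both factors with nonzero eigenvalue.

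\emph{Step 2: $P'=qP$ for a scalar $q$.} Apply \eqref{blocks} with $\lambda=\lambda_0$. Since $\phi_\mu\neq0$ and $C_{\lambda_0}$ is invertible, both $f$ and $f'$ are nonzero. If one of them is a scalar, the last relation shows that the circulant matrix $PP'^{-1}$ is diagonal, hence scalar. If neither is a scalar, the first two relations show that $PP_{\lambda_0}$ and $P'P_{\lambda_0}$ are diagonal, hence nonzero scalars. In both cases $P'=qP$.

\emph{Step 3: $q^4=1$.} We have $\varrho=q_++q_-\psi$, where $q_\pm=(1\pm q)/2$ and $q_-\ne0$. For $\theta\in\hat L$, apply Lemma \ref{pairs}(2) to the pairs $(\lambda_1\theta,\kappa)$ and $(\lambda_1\theta,\kappa\psi)$. This gives
$$\phi_{\mu_1\theta}-\phi_{\mu_1\theta\psi}=(x_\theta+y_\theta\chi_\theta)\varrho$$
for some scalars $x_\theta,y_\theta$ and some $\chi_\theta\in\hat L\setminus\{1,\psi\}$. The left side has no $\psi$-component, so $x_\theta=0$. By \eqref{witness}, $y_1\ne0$.

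Put $\chi=\chi_1$ and $\Delta=\Phi_{\mu_1}-\Phi_{\mu_1\psi}$. Then $\Delta\one=y_1\chi\varrho$, while $\Delta\chi$ is $y_\chi\varrho$ or $y_\chi\psi\varrho$. The matrix $\Delta$ is symmetric and anticommutes with $\Dg(\psi)$, so
$$\chi^T\Delta\one=\one^T\Delta\chi,\qquad(\chi\psi)^T\Delta\one=-\psi^T\Delta\chi .$$
Thus $(q_+,q_-)$ is proportional to $(q_+,-q_-)$ or to $(q_-,-q_+)$. In the first case $q=-1$, and in the second $q^2=-1$.
\end{proof}

\begin{corollary}\label{fourthcor}
The function $\phi_\lambda^4$ is constant for every $\lambda\in N$.
\end{corollary}
\begin{proof}
For $\lambda\notin N_0$ this follows from Lemma \ref{fourth}. Let $\mu\in N_0$. Given $t\neq0$, apply Lemmas \ref{pairs} and \ref{fourth} to the pair $(\lambda_0,\mu\lambda_0)$. Whether or not $\Phi_{\mu\lambda_0}$ is invariant, we find that $\phi_\mu^4$ has a period outside $\{0,t\}$. Since $t$ is arbitrary, the group of periods is all of $L$.
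\end{proof}

We finish by computing the distance between two solutions of \eqref{pent} in two ways.

\begin{proof}[Proof of Theorem \ref{invariance} for $\ell=4$]
Let $\mathbb F=\mathbb Q(e^{\pi\sqrt{-1}/n})$. This field contains the fourth roots of unity, and the values of $a$ for all $(k,a)\in N$. It does not contain $d=n/2+\sqrt{n^2/4+1}$. Indeed $4\mid n$, so $n^2/4+1$ is a non-square prime to $2n$, and some prime not dividing $2n$ ramifies in $\mathbb Q(d)$.

Let $A'=\pi A$ with $\pi\in N$, and use primes for the quantities built from $A'$. For $\lambda\ne1$ we have $\|\phi_\lambda\|=1$. So by Corollary \ref{fourthcor}, every product $\phi'_\lambda(c)\overline{\phi_\lambda(c')}$ is a fourth root of unity. By \eqref{UPhi},
$$R_k:=U_k'^{\,T}\,\overline{U_k}=\frac1n\sum_{\lambda=(k,a)}(\bar a\phi'_\lambda)(\bar a\phi_\lambda)^* .$$
The term $\lambda=1$ is $d^{-2}J/n=J/n-d^{-1}J$. Hence $R_k=R_k^\circ-d^{-1}\delta_{k,0}J$, where $R^\circ_k$ is unitary with entries in $\mathbb F$, and $R_0^\circ\one=\one$. In the same way, $U_k'U_k^*+d^{-1}\delta_{k,0}J$ has entries in $\mathbb F$.

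Summing over all five variables, we have
$$\sum\cT'\overline{\cT}=\sum_{k,k',m,m'}R_k(m,m')R_{k'}(m+k,m'+k)\overline{R_{k+k'}(m,m')} .$$
By \eqref{reflect}, $R^\circ_{-k}(m+k,m'+k)=\overline{R^\circ_k(m,m')}$. So each of the three terms linear in $d^{-1}$ has coefficient $-\sum|R_k^\circ(m,m')|^2=-n^2$, and
$$\sum\cT'\overline{\cT}\in\mathbb F-3n^2d^{-1}+3nd^{-2}-n^2d^{-3}.$$
The same holds for $\sum|\cT|^2$ and $\sum|\cT'|^2$. Therefore $\sum|\cT'-\cT|^2\in\mathbb F$.

Now we use the right side of \eqref{pent}. Put $\Omega_e=\sum_{h,k}A'_e(h,k)\overline{A_e(h,k)}$. It is real by (E5), and $\Omega_e=\sum_k(U'_kU_k^*)(e,e)\in\mathbb F-d^{-1}$. By (E3), both $A_e$ and $A'_e$ have squared norm $n-d^{-1}$. Thus
$$E_e:=\tfrac12\sum_{h,k}|A'_e(h,k)-A_e(h,k)|^2=n-d^{-1}-\Omega_e\in\mathbb F .$$
By (E4) and (E7), the product $A'_g(h,k)\overline{A_g(h,k)}$ is unchanged when $g$ is shifted by $h$, by $k$, or by an element of $2G$. The same is true of $|A|^2$ and $|A'|^2$. So in expanding $|\cT'-\cT|^2$ we may replace both subscripts in \eqref{pent} by $e=g+i+j+y$. The element $e$ and the four arguments run independently over $G$. Hence
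$$\sum|\cT'-\cT|^2=2\sum_e\bigl((n-d^{-1})^2-\Omega_e^2\bigr)=2\sum_eE_e\,(2n-2d^{-1}-E_e).$$
The left side and all the $E_e$ lie in $\mathbb F$, while $d\notin\mathbb F$. So $\sum_eE_e=0$, which means that $A'=A$.
\end{proof}

\section{Classification of extensions}

\subsection{Extension data for $\Z_2$}
Fix $p\in G\setminus2G$ and $z\in G_2$. By \cite[Theorems 3.1 and 3.2]{GIS22}, the $\Z_2$-extensions with these parameters are generated by an automorphism $\beta$ which commutes with $\alpha$, and unitaries $u,v$ with
$$\beta\rho=\Ad(u)\,\alpha_p\rho\beta,\qquad \beta^2=\Ad(v)\,\alpha_{p+z},$$
$$\alpha_g(u)=\chi(g)u,\qquad\alpha_g(v)=\mu(g)v,\qquad\beta(v)=\nu v .$$
They are described by \emph{extension data}: $\chi,\mu\in\hat G$, $\xi,\nu\in\T$ and $a:G\to\T$ such that
\begin{gather}
(-p,a)\in\tilde N,\qquad(-p,a)A=A,\qquad\chi=a^2,\label{D1}\\
a(g)a(g-p)\epsilon_{p+z}(g-2p)\xi=\mu(g),\qquad\nu^2=\mu(p+z),\label{D2}\\
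\begin{gathered}
\xi^2=\chi(p),\qquad\mu^2=\chi^2,\qquad\mu(p)=\chi(p+z),\\
a(g)a(-g)=\epsilon_{-g}(g-p)\epsilon_{-g}(g).
\end{gathered}\label{D3}
\end{gather}
The further requirement $\eta_{g+p}=\eta_g$ holds by Theorem \ref{structure}. By \cite[Theorem 3.3]{GIS22}, two sets of data give equivalent extensions exactly when, for some $\zeta\in\hat G$ and $k\in G_2$, they are related by
$$(\chi,\mu,\xi,\nu,a)\mapsto\bigl(\zeta^2\chi,\ \zeta^2\mu,\ \zeta(p)\chi(k)\xi,\ \zeta(p+z)\mu(k)\nu,\ \zeta\epsilon_ka\bigr).$$

\begin{theorem}\label{data}
There are exactly $2n$ sets of extension data for $(p,z)$. They are given by
$$(-p,a)\in N,\qquad\chi=a^2,\qquad\mu=a^2\epsilon_z,\qquad\xi=\overline{a(-p)},\qquad\nu=\pm\sqrt{\mu(p+z)} .$$
They form two equivalence classes if $\ell=2$ or $z=0$, and one class otherwise.
\end{theorem}
\begin{proof}
By Theorem \ref{invariance}, the first two conditions in \eqref{D1} say that $(-p,a)\in N$, and there are $n$ such functions $a$. We have $\epsilon_{p+z}(g-2p)=\epsilon_{-p}(g)\epsilon_z(g)$. So by (N2), the first equation in \eqref{D2} reads $a(-p)\xi\chi(g)\epsilon_z(g)=\mu(g)$. This is equivalent to the stated formulas for $\xi$ and $\mu$.

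Condition (N1) with $j=k\in G_2$ gives $\chi(k)=\epsilon_k(p)$, and the first line of \eqref{D3} follows. The second line is (N1) with $j=-g$.

The characters $\zeta$ permute the functions $a$ transitively. An equivalence which fixes $a$ has $\zeta=\epsilon_k$, and multiplies $\nu$ by $\epsilon_k(p+z)\mu(k)=\langle k,z\rangle$. This form is trivial if $\ell=2$, and nondegenerate if $\ell=4$.
\end{proof}

Summing over $z$ gives $4$ or $5$ extensions, which proves Theorem \ref{main1}.

\subsection{Reconstruction}
To combine several translations, we make $N$ act on $\cC$.

\begin{lemma}\label{action}
There is a unitary action $\pi\mapsto F_\pi$ of $N$ on $\cC$ with the following properties.
\begin{enumerate}
\item It restricts to the trivial action on the subcategory $\mathrm{Vec}_G$ generated by the $\alpha_g$, and $F_{(p,b)}(\rho_g)=\rho_{g+p}$.
\item $F_{\iota(j)}$ is conjugation by $\alpha_j$.
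\item For $\zeta\in\hat G$, the functor $F_\zeta$ is isomorphic to the identity, by the scalars $\zeta(g)$ on $\alpha_g$ and $\zeta(-g)$ on $\rho_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use a change of standard form, as in \cite[Section 5]{Izu18}. Let $\pi=(p,b)$ and $\chi=b^2$. Since $\alpha$ is outer, there is a unitary $u$ with $\alpha_g(u)=\overline{\chi(g)}u$. Put $y=u\rho(u)$, which is fixed by $\alpha$, and
$$\rho'=\Ad(u)\,\rho_p,\qquad s'=\overline{\chi(p)}\,ys,\qquad t'_g=b(g)\,y\,t_{g+p}u^* .$$
Then $\alpha_h(t'_g)=\epsilon_h(g)t'_{g+2h}$ by (N1). Let $y'=\overline{\chi(p)}\,u\rho(y)$. Using $\rho^2(u)s=su$ and $\rho^2(u)t_g=\chi(g)t_g\rho(u)$, we find
$$s'=y'su^*,\qquad t'_gt'_h=\frac{b(h)}{b(g)}\,y't_{g+p}t_{h+p}u^*,\qquad t'_gs's'^*=\overline{b(g)}\,y't_{g+p}ss^*y^*,$$
$$\rho'(s')=y'\rho(s)u^*,\qquad\alpha_g\rho'(t'_g)=\overline{b(g)}\,y'\rho_{g+p}(t_{g+p})y^* .$$
So $(\alpha,\rho',s',t')$ satisfies \eqref{std1} and \eqref{std2} with constants $(\epsilon,\eta,\pi A)$. Since $\pi A=A$, there is a unitary tensor autoequivalence which fixes the $\alpha_g$ and sends $(\rho,s,t_g)$ to $(\rho',s',t'_g)$.

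Transport it by the unitaries $\overline{\chi(p)}u\in(\rho_{g+p},\alpha_g\rho')$, and call the result $F_\pi$. It sends the five vertices in \eqref{vertices} to
$$1,\qquad1,\qquad\chi(g),\qquad\overline{\chi(g)}\,s,\qquad\overline{\chi(g)}\,b(j)\,t_{j+p}$$
respectively. Properties (2) and (3) can be read off from these formulas. They also show that, for $\pi'=(p',b')$, the functors $F_{\pi'}F_\pi$ and $F_{\pi\pi'}$ are isomorphic by the scalar $1$ on each $\alpha_g$ and the scalar $b'(p)$ on each $\rho_g$. These isomorphisms are coherent because they are unique. As $N$ is Abelian, they define an action satisfying (1).
\end{proof}

\begin{theorem}\label{full}
There is a unitary $L$-graded extension $\cD$ of $\cC$ whose component of degree $\bar p$ contains an invertible object implementing translation by $p$. The objects $\alpha_z$ ($z\in G_2$) lift to objects $\hat\alpha_z$ of $\cZ(\cD)$ with $\hat\alpha_z\otimes\hat\alpha_{z'}=\hat\alpha_{z+z'}$ and with braiding $\epsilon_z(z')$.
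\end{theorem}
\begin{proof}
Choose $\lambda_i=(p_i,a_i)\in N$ such that the $\bar p_i$ form a basis of $L$. Let $\Lambda$ be the free $\Z_{4n}$-module on generators $x_i$. Since $N$ is Abelian and $\lambda_i^2=\iota(p_i)a_i^2$, there is a homomorphism $\lambda:\Lambda\to N$ with $\lambda(x_i)=\lambda_i$. Form $\cE=\cC\rtimes\Lambda$. By Lemma \ref{action}(1), the objects $\alpha_g\boxtimes x$ generate a copy of $\mathrm{Vec}_{G\times\Lambda}$ with trivial associator.

Suppose that $\iota(g)\lambda(x)=\zeta\in\hat G$, and let $\omega\in\hat\Lambda$. Conjugation by $\alpha_g\boxtimes x$ is isomorphic to the identity on $\cC$ by Lemma \ref{action}. It is the identity on $\mathrm{Vec}_\Lambda$, where we use the automorphism $\omega$. These two isomorphisms are compatible with the exchange maps $x'\otimes\sigma\cong F_{\lambda(x')}(\sigma)\otimes x'$, because any discrepancy would be a tensor automorphism of $F_{\lambda(x')}$. So they define a half-braiding on $\alpha_g\boxtimes x$. Its value at $\alpha_h\boxtimes x'$ is $\zeta(h)^{\pm1}\omega(x')$, where the sign of the exponent is fixed by conventions.

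Apply this to $b_i=\alpha_{-p_i}\boxtimes2x_i$, for which $\zeta=a_i^2$. We can choose the values $\omega_i(x_j)$ among the $2n$-th roots of unity so that the braiding of $b_i$ with $b_j$ is $1$ for all $i,j$. Then $b_i^{2n}$ is the unit of $\cZ(\cE)$. So the $b_i$ generate a Tannakian subcategory of $\cZ(\cE)$, whose group of simple objects is mapped isomorphically onto $2\Lambda$ by the grading. Let $\cD$ be the de-equivariantization of $\cE$ by this subcategory (see \cite[Section 8.23]{EGNO}). It is unitary and graded by $\Lambda/2\Lambda=L$, and the free module functor identifies each $\cC\boxtimes x$ with the corresponding component.

Finally, apply the same construction to $\alpha_z\boxtimes0$, with $\zeta=\epsilon_z$ and $\omega=1$. These half-braidings are multiplicative in $z$. The double braiding with $b_i$ is $\epsilon_z(p_i)a_i(z)^2$, which is $1$ by (N1). So they descend to $\cZ(\cD)$.
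\end{proof}

\subsection{Arbitrary grading groups}
We now twist $\cD$ by cocycles. This is the Pontryagin-Whitehead computation of \cite[Section 8]{ENO}, also known as zesting \cite{DGPRZ}.

\begin{proof}[Proof of Theorem \ref{main2}]
The category $\bigoplus_{x\in\Gamma}\cD_{c(x)}\boxtimes x\subseteq\cD\boxtimes\mathrm{Vec}_\Gamma$ is an extension associated to $c$, and the $\hat\alpha_z$ lie in its center. We apply Section \ref{extth} with this base point and $K=G_2$, on which $\Gamma$ acts trivially.

Let $w$ be a normalized $2$-cocycle, and let $\sigma_i$ denote an object of degree $x_i$. The tensor product corresponding to $w$ is $\sigma_1\otimes\sigma_2\otimes\hat\alpha_{w(x_1,x_2)}$. A candidate associator is obtained by moving $\hat\alpha_{w(x_1,x_2)}$ past $\sigma_3$ with its half-braiding. The two sides of the pentagon then differ by a single crossing of $\hat\alpha_{w(x_1,x_2)}$ with $\hat\alpha_{w(x_3,x_4)}$. So the obstruction is $\epsilon(w\cup w)$. When it vanishes, the candidate can be corrected by a $\T$-valued cochain, and the result is unitary.

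Let $\kappa\in H^1(\Gamma,G_2)$. The tensor structure of the functor $\sigma_i\mapsto\sigma_i\otimes\hat\alpha_{\kappa(x_i)}$ moves each factor $\hat\alpha_{\kappa(x_i)}$ to the far right with its half-braiding. The two sides of its compatibility with the associator differ by the double braiding of $\hat\alpha_{w(x_1,x_2)}$ with $\hat\alpha_{\kappa(x_3)}$. Thus $p^1(\kappa)=\langle w\cup\kappa\rangle$.
\end{proof}

\section{Examples}

\subsection{Cyclic groups}
We prove Theorem \ref{main3}(1) for every $G$ with $\ell=2$.

\begin{proof}[Proof of Theorem \ref{main3}(1)]
The $\Z_2$-grading of each extension is its only nontrivial grading, so tensor equivalences preserve it. Every odd non-invertible simple object $\sigma=\rho_g\beta$ has $\alpha_z$ as the unique invertible summand of $\sigma^2$. So $z$ is an invariant. The two extensions with a given $z$ differ by the nontrivial class in $H^3(\Z_2,\T)$, which changes the sign of $\nu$.

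Suppose first that $z\notin2G$, and take $p=z$. The odd invertible objects of order two are $\beta$ and $\alpha_z\beta$. The copies of $\Z_2$ which they generate have associators $\nu$ and $\mu(z)\nu=\nu$. So $\nu$ is an invariant.

For the remaining cases, note that $\chi(z)=\epsilon_z(p)$ and $\mu(z)=\epsilon_z(p+z)$. Hence $e_z$ extends to exactly two half-braidings $e$ on the extension, given by $e(\beta)=\pm1$. For an isometry $R\in(\alpha_z,\sigma^2)$, put
$$I(e)=e(\sigma)R^*\sigma(R)\in\mathbb C^\times .$$
Since $R^*$ is the unique left inverse of $R$, this depends only on the tensor structure. It is independent of $\sigma$, because these objects are conjugate under invertible objects. It changes sign when we change $e$, and also when we twist the associator. If $z=0$, then the value of $I$ at the trivial half-braiding distinguishes the two extensions.

Finally let $0\ne z\in2G$. Take $p$ to be a generator of the Sylow $2$-subgroup of $G$, which has order $m\ge4$. Then $\beta$ generates the Sylow $2$-subgroup of the group of invertible objects of the extension, and $v^{m/2}\in(\alpha_z,\beta^m)$. Regarded as an endomorphism of $\beta^{m+1}$, the morphism $e(\beta)$ is the scalar $I'(e)=\nu^{m/2}e(\beta)$.

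We have $I'(e)^4=\mu(p+z)^m=1$. Replacing $\beta$ by an odd power $\beta^k$ raises $I'(e)$ to the power $k^2$, because $(\alpha_z,e)$ has order two in the center. So $I'(e)$ does not depend on the generator. It changes sign with $e$, but not with $\nu$. Therefore $I(e)I'(e)$ is an invariant of the tensor category, and it distinguishes the two extensions.
\end{proof}

\subsection{Generalized Asaeda-Haagerup categories}

\begin{proof}[Proof of Theorem \ref{main3}(2)]
Let $G=\Z_{4m}\times\Z_2$ and $z=(0,1)$, with $\epsilon_z=1$, and let $\cC'$ be the de-equivariantization of $\cC$ by $\alpha_z$. The object $\hat\alpha_z$ of Theorem \ref{full} generates a Tannakian subcategory of $\cZ(\cD)$ in degree zero. De-equivariantizing $\cD$ by it gives an $L$-graded extension of $\cC'$ with an invertible object in each component.

To see that the components are inequivalent as bimodule categories, we show that translation by $p\notin2G$ is not inner on $\cC'$. This is clear from its action on objects unless $\bar p=\bar z$, so let $p=z$. An autoequivalence of $\cC'$ which fixes $[\rho]$ acts, up to a scalar, on
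$$\mathrm{Hom}_{\cC'}(\rho,\rho^2)=(\rho,\rho^2)\oplus(\alpha_z\rho,\rho^2).$$
The two summands are the even and odd parts for the $\Z_2$-grading of morphisms in a de-equivariantization. The inner automorphisms which fix $[\rho]$ come from $G_2$, and they preserve each summand. Translation by $z$ exchanges the summands, since its action involves three copies of the odd isomorphism $\alpha_z\rho\cong\rho$. So it is not inner.

By Theorem \ref{structure}, the invertible objects of $\cZ(\cC)$ generate a nondegenerate subcategory $\mathcal P$. Hence $\cZ(\cC)\simeq\mathcal P\boxtimes\mathcal M$, where $\mathcal M$ has no nontrivial invertible objects. The center of $\cC'$ is the de-equivariantization of the centralizer of $\alpha_z$, which is $\mathcal M$ (compare \cite{GI}). By Section \ref{extth}, the extensions form a torsor over $H^3(\Z_2\times\Z_2,\T)\cong\Z_2^3$.
\end{proof}

\subsection{Groups with $|G_2|=4$}

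\begin{corollary}
If $|G_2|=4$, then $\cC$ has exactly $74$ extensions associated to the identity map of $G/2G$.
\end{corollary}
\begin{proof}
Use a basis of $G_2$ to write $w=(w_1,w_2)$, where the $w_i$ are quadratic forms in $H^*(L,\Z_2)=\Z_2[x,y]$. The kernel of $H^4(L,\Z_2)\to H^4(L,\T)$ consists of the squares. Since $\langle\cdot,\cdot\rangle$ is nondegenerate, $w$ is unobstructed exactly when $w_1w_2$ is a square. This holds when $w_1,w_2$ are linearly dependent or span $\{0,x^2,y^2,x^2+y^2\}$.

By restriction to cyclic subgroups, $H^3(L,\T)$ is the space of $\Z_2$-valued functions on $L\setminus\{0\}$. The image of $p^1$ is spanned by the functions $xw_i$ and $yw_i$. Its index is $8$ for $w=0$. Each nonzero form spans the same space as three dependent pairs. The index is $4$ for the three forms supported at one point, and $2$ for the other four. It is $1$ for the six independent pairs. The total is $8+3(3\cdot4+4\cdot2)+6=74$.
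\end{proof}

For $G=\Z_2\times\Z_2$ this agrees with the count obtained by direct calculation in \cite[Section 5.2]{GIS22}.

\subsection{Near-group categories}

\begin{corollary}\label{neargroup}
Every generalized Haagerup category is a de-equivariantization of a unitary near-group category with $n^2$ invertible objects and multiplicity $n^2$. If $\id\oplus\rho_g$ admits a Q-system for one $g$, then it does for every $g$.
\end{corollary}
\begin{proof}
The odd case is in \cite{Izu17}. For even $n$, Lemma \ref{action} gives an action of $G=N/\hat G$ on $\cC$ which permutes the $\rho_g$ simply transitively. This proves the second statement.

The obstruction to an equivariant structure on $\alpha_g$ is obtained by evaluating the cocycle of the extension $\hat G\to N\to G$ at $g$. This cocycle is symmetric because $N$ is Abelian, so the obstruction vanishes in $H^2(G,\T)$. Thus $\cC^G$ has $n^2$ invertible objects and one further simple object, of dimension $nd$. Finally $(nd)^2=n^2+n^2(nd)$.
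\end{proof}

\begin{remark}
For odd $G$ the action used here is inner. For even $G$ the inner action is not transitive on the $\rho_g$, and the introduction of \cite{GI} remarks that the odd-order statement does not carry over. Corollary \ref{neargroup} shows that it does once outer translations are allowed.
\end{remark}

\end{document}
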